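# Transition equilibria in the continuous-time Huggett economy: global existence and non-uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achdou, Buera, Lasry, Lions and Moll (2014) asked whether the continuous-time Huggett model has a time-dependent equilibrium, and whether it is unique. We prove existence on the whole half-line, with a bounded interest rate, for every bond supply $B\ge0$ and every initial wealth distribution with mean $B$. Income may be a finite Markov chain or a reflected diffusion, and every CRRA utility is allowed. For stationary income, the only restriction on the borrowing limit is that the poorest household can pay interest at the discount rate. We also prove that uniqueness fails. For every relative risk aversion $\gamma>1$, there is a two-state economy with $B=0$ and a continuum of equilibria from one initial distribution.

## 1. Introduction

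### 1.1 The problem

A household has income $Z_t$, a Markov process with generator $\mathcal L$ and semigroup $P_t$. Given an interest rate path $r$, it chooses a progressively measurable consumption plan $c\ge0$ to maximize

$$\mathcal J(c)=E\int_0^\infty e^{-\rho t}u(c_t)\,dt\qquad\text{subject to}\qquad \dot a_t=Z_t+r(t)a_t-c_t,\quad a_t\ge -b .$$

Here $\rho>0$, $b\ge0$, and the filtration is generated by $a_0$ and $Z$. The law $m_0$ of $(a_0,Z_0)$ is given, with $a_0\ge-b$ and $Ea_0=B\ge0$. We exclude autarky by assuming $B+b>0$.

We consider rates $r\in L^\infty(0,\infty)$ with $(r-\rho)^+\in L^1$. Discounting the budget at the rate $\max(r,\rho)$ gives $\int_0^\infty e^{-\rho t}c_t\,dt\le K(1+a_0+b)$. Hence $\mathcal J$ is well defined in $[-\infty,\infty)$.

An **equilibrium** is such a rate $r$, together with an optimal plan of finite value, such that $Ea_t=B$ for all $t\ge0$. This is the control formulation of the mean field game

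$$
\begin{aligned}
&\rho v=\partial_tv+\max_{c\ge 0}\{u(c)+(z+r(t)a-c)\partial_av\}+\mathcal Lv,\\
&\partial_tm+\partial_a(sm)=\mathcal L^*m,\qquad \int a\,dm_t=B,
\end{aligned}\tag{1}
$$

where $s$ is optimal saving and there is a state constraint at $a=-b$. Section 5 makes the link precise.

The model is due to Huggett [7]. Its continuous-time form appears in [1], with diffusion income and $B=0$, and in [3], with two income states. Existence and uniqueness of time-dependent equilibria are posed as open problems in [1]. The difficulty is that $r$ is the multiplier of a constraint. When $B=0$, it does not even appear in the time derivative of that constraint.

### 1.2 Best previous results

**Existence.** Ambrose [5] proved short-time existence and uniqueness for a relaxation of (1), for distributions supported away from the borrowing limit. He also showed that some terminal conditions admit no solution.

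The strongest result I know is by Ndiaye [8]. He considers two income states and CRRA utility with risk aversion $\gamma$. The market clears on a finite interval $[0,T]$, after which the rate is exogenous. His conditions on primitives give existence for $\gamma>1/2$ and *large* $B$, about 37 years of income in his logarithmic benchmark.

For $B=0$ his results are negative. With logarithmic utility there is no equilibrium if $\rho Ea_0^+>EZ_0$. Numerically, existence also fails after a large enough layoff shock.

**Uniqueness.** For $b=0$ and $\gamma\le1$, stationary equilibria are unique [3], and transitions are unique conditionally on a gross-substitutes property [8]. Multiplicity of *stationary* equilibria in related models is proved in [6, 9, 11]. Walsh and Young [10] compute transitions between steady states of a production economy. I know of no earlier proof that the transition from a given distribution can be non-unique in the Huggett model.

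### 1.3 Results

Let $Y(t)=EZ_t$. We use three assumptions.

**(Z)** The state space of $Z$ has minimum $z_->0$ and maximum $z_+$. Either $Z$ is a Markov chain on a finite set, or it is a diffusion reflected in $[z_-,z_+]$, with $\mathcal L=\frac12\sigma^2\partial_{zz}+\mu\partial_z$, smooth coefficients and $\sigma>0$.

**(U)** $u\in C^3(0,\infty)$, $u'>0>u''$, $u(0)=u(0+)$, and there are constants with
$$0<\gamma_0\le -cu''/u'\le\gamma_1,\qquad 0\le -cu'''/u''\le\gamma_2 .$$

**(Y)** $Y$ is Lipschitz, and there is a nonincreasing integrable function $g\ge0$ such that
$$(\rho+g(0))\,b<z_-,\qquad Y(t)+Bg(t)\le e^{(t-s)g(s)/\gamma_1}\big(Y(s)+Bg(s)\big)\quad(s\le t).$$

Every CRRA utility satisfies (U), with $\gamma_0=\gamma_1=\gamma$.

**Theorem 1 (existence).** *Under (Z), (U) and (Y), an equilibrium exists. It satisfies $-R\le r(t)\le\rho+g(t)$ a.e., where $R$ depends on $m_0$ only through $B$ and $Y$.*

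Assumption (Y) holds in each of the following cases. For a finite chain, $Y'$ decays exponentially, so the listed functions $g$ are integrable.

| Income | Condition | $g(t)$ |
|---|---|---|
| Chain or diffusion, $Z_0$ with a stationary law | $\rho b<z_-$ | $0$ |
| Chain, any initial law | $b\big(\rho+\gamma_1\sup (Y'/Y)^+\big)<z_-$ | $\gamma_1\sup_{s\ge t}(Y'/Y)^+(s)$ |
| Chain, any initial law, $B>0$ | $b\big(\rho+B^{-1}\int_0^\infty (Y')^+\big)<z_-$ | $B^{-1}\int_t^\infty(Y')^+$ |

The first row includes the zero-net-supply diffusion model of [1]. When $b=0$, the second row imposes no condition.

Some restriction on $b$ is to be expected, and ours is close to the known obstructions. The analytic counterexample in [8] is available once $\rho b>Y(0)$, which approaches our threshold when income dispersion is small. In the calibrated example of [8, §3.2], a fraction $\chi$ of workers is laid off, and existence fails numerically at $\chi\approx0.026$. There the second row reads
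$$0.04+\frac{1.35\chi}{0.8826-0.7826\chi}<\frac{0.1}{1.33},$$
with rounded coefficients. This proves existence for $\chi\le0.022$.

**Theorem 2 (non-uniqueness).** *Let $\rho>0$, $\gamma>1$ and $u(c)=c^{1-\gamma}/(1-\gamma)$. There exist an irreducible two-state income chain started from its stationary law, a limit $b>0$ with $\rho b<z_-$, and an initial distribution with $B=0$, for which there is a continuum of distinct equilibrium rate paths. The same holds with $b=0$ and some $B>0$.*

The parameters in Theorem 2 are extreme and are not meant as a calibration. Unconditional uniqueness for $\gamma\le1$, and uniqueness for diffusion income, are not decided here.

### 1.4 Method

We clear markets by a Brouwer argument with a priori price bounds, as do Achdou, Carlier, Petit and Tonon [2], who treat a stationary, deterministic model of firms with several input prices. They use the Euler equation to obtain a Lipschitz estimate on the optimal policy, and they compare the marginal return with $\rho$ to determine the direction of motion. They then clear all markets at once by a Brouwer argument on a box of prices whose boundary contains no solution.

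Here each date of a time grid is a market, and the box must not depend on the mesh. The Euler equation gives a Lipschitz estimate for log marginal utility as a function of income. This estimate is *independent of the lower bound on $r$*. It implies that an excess demand or supply on a face of the box persists to the final date, where it is impossible. The persistence argument is in the spirit of Ważewski's principle.

For Theorem 2, the box is replaced by a thin tube of rate paths. The use of a rare disaster state comes from work on steady states [4, 6, 9, 10].

## 2. Discrete economies and their limits

Put $x=a+b\ge0$. Fix a step $h\le 1$, a horizon $N$, and rates $r_0,\dots,r_{N-1}$. Assume $h\rho\le\frac12$, $h|r_n|\le\frac12$ and $y_n(z):=z-br_n>0$. In discrete formulas, $Z_n$, $Y_n$ and $g_n$ denote values at time $nh$.

The discrete budget constraint is
$$(1-hr_n)x_{n+1}=x_n+h\big(y_n(Z_n)-c_n\big),\qquad x_{n+1}\ge0. \tag{2}$$
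With $p_n=\prod_{j<n}(1-hr_j)$, it becomes
$$p_nx_n=x_0+h\sum_{j<n}p_j\big(y_j(Z_j)-c_j\big).\tag{3}$$

Let $\beta=1-h\rho$. The household maximizes
$$\mathcal J_h=E\Big[h\sum_{n<N}\beta^nu(c_n)+\beta^NV_N(x_N,Z_N)\Big].$$
The terminal payoff $V_N$ will be continuous, with $\partial_xV_N=u'(c_N(x,z))$. The function $c_N$ will be continuous, positive and nondecreasing in $x$.

We use the standard facts about this concave finite-horizon problem, which follow by backward induction.

- The value functions $V_n$ are concave and $C^1$ in $x$.
- Optimal consumption $c_n(x,z)>0$ and next-period wealth $x'=x_n'(x,z)$ are unique and nondecreasing in $x$.
- These policies are continuous in $(x,z)$, in the rates, and in any parameters on which the terminal data depend continuously.

Moreover $\lambda_n:=\partial_xV_n=u'(c_n)$ satisfies the Euler relation
$$\lambda_n(x,z)\ge\theta_n\,P_h[\lambda_{n+1}(x',\cdot)](z),\qquad\theta_n=\frac{1-h\rho}{1-hr_n},\tag{4}$$
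with equality if $x'>0$. If $x'=0$, then $c_n(x,z)\ge y_n(z)$.

Let $I=(u')^{-1}$. By (U),
$$\frac1{\gamma_1}\le-\frac{\lambda I'(\lambda)}{I(\lambda)}\le\frac1{\gamma_0},\qquad 0\le\lambda^2I''(\lambda)\le\frac{\gamma_2}{\gamma_0^2}I(\lambda).\tag{5}$$
Jensen's inequality and (4) give
$$P_h[c_{n+1}(x',\cdot)](z)\ge I\big(\lambda_n(x,z)/\theta_n\big).\tag{6}$$
Finally, set $y_-=z_--b(\rho+g(0))>0$.

**Proposition 3.** *Assume (Z), (U) and (Y). Consider a sequence of discrete economies with $h\to0$ and $Nh\to\infty$. Suppose that, with constants independent of $h$:*

1. *$-R\le r_n\le\rho+g_n$;*
2. *$c_n\ge c_->0$ and $-K\le V_N\le K(1+x)$;*
3. *the optimal plans satisfy $Ex_n=B+b$ for all $n\le N$.*

*Then a subsequence of the step functions $r^h$ converges weakly-$*$ on bounded intervals to the rate of an equilibrium. Its plan satisfies $c_-\le c_t\le K_T(1+x_0)$ for $t\le T$.*

**Proof.** *Compactness.* By (5) and (6), conditional expected consumption shrinks by a factor of at worst $e^{-Kh}$ per step. By (3), total consumption during one unit of time, starting from wealth $x$, is at most $K(1+x)$. Hence $c_n(x,z)\le K(1+x)$ whenever $(N-n)h\ge1$. Also $x_n\le K_T(1+x_0)$ for $nh\le T$.

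The optimal step processes therefore satisfy $c_-\le c^h\le K_T(1+x_0)$ on $[0,T]$ for small $h$. Pass to a subsequence such that $r^h\rightharpoonup r$ weakly-$*$ and $c^h\rightharpoonup c$ weakly in $L^1([0,T]\times\Omega)$ for every $T$. The limit $c$ is progressive and obeys the same bounds.

The factors $p^h$ converge locally uniformly to $p(t)=\exp(-\int_0^tr)$. By (3), the discrete wealth at time $t$ converges weakly in $L^1(\Omega)$ to the wealth $x_t$ generated by $(r,c)$. So $x_t\ge0$ and $Ex_t=B+b$.

*Upper bound on payoffs.* On $[0,T]$ use $u(c^h)\le u(c)+u'(c)(c^h-c)$, noting that $u'(c)$ is bounded. Hypothesis 3 and (2) give $Ec_n=Y_n+Br_n\le K$. Since $|u(c_n)|\le K(1+c_n)$, the payoff after time $T$, including the terminal term, is $O(e^{-\rho T})$. The same holds for $c$. Thus $\mathcal J(c)$ is finite and
$$\limsup\mathcal J_h(c^h)\le\mathcal J(c).\tag{7}$$

*Competitors.* Let $\hat c$ be feasible for $r$. We show $\mathcal J(\hat c)\le\mathcal J(c)$. The constant plan $y_-$ is feasible. By mixing with it and using concavity, we may assume $\hat c\ge\delta$ for some $\delta\in(0,y_-]$.

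Fix $T$. Put $e_0=\delta$ and $e_n=h^{-1}\int_{(n-1)h}^{nh}\hat c_t\,dt$ for $n\ge1$. Define an adapted feasible discrete plan, with wealth $\hat x_n$, by
$$\hat c_n=\min\{e_n,\ y_n(Z_n)+\hat x_n/h\}\quad(nh\le T),\qquad \hat c_n=y_-\quad(nh>T).$$
Then $\hat c_n\ge\delta$.

The cumulative shortfall $h\sum_{jh\le T}p_j(e_j-\hat c_j)$ increases only at steps that end with zero wealth. By (3), it is at most
$$\max_{nh\le T+1}\Big(x_0+h\sum_{j<n}p_j\big(y_j(Z_j)-e_j\big)\Big)^-.$$
Almost surely, the expression in parentheses converges uniformly to the discounted wealth of the plan $\hat c$, which is nonnegative. So the shortfall tends to zero.

Total consumption on $[0,T]$ is bounded by $K_T(1+x_0)$ for all these plans. Dominated convergence gives $E\int_0^T|\hat c^h-\hat c|\,dt\to0$. Since $u$ is Lipschitz on $[\delta,\infty)$ and $V_N\ge-K$,
$$\liminf\mathcal J_h(\hat c^h)\ge E\int_0^Te^{-\rho t}u(\hat c_t)\,dt+e^{-\rho T}u(y_-)/\rho .$$
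Combine this with $\mathcal J_h(\hat c^h)\le\mathcal J_h(c^h)$ and (7), and let $T\to\infty$. ∎

## 3. Proof of Theorem 1

Put $\bar r_n=\rho+g_n$. We take
$$r_n\in[-R,\bar r_n],\qquad V_N(x,z)=u'(Y_N)\,x,$$
so that $c_N\equiv Y_N$. The number $R>0$ is chosen in §3.2, and $h$ is then taken small. **All constants in §3.1 are independent of $R$, $h$, $N$ and the rates.**

### 3.1 Estimates on the optimal policy

We have $\theta_n\le e^{2hg_n}$. By (4) and the sentence following it,
$$\sup\lambda_n\le\max\{u'(y_-),\,e^{2hg_n}\sup\lambda_{n+1}\}.$$
Also $\lambda_N\le u'(y_-)$ and $h\sum g_n\le g(0)+\int g$. Hence $c_n\ge c_-$ for a constant $c_->0$. On $[c_-,\infty)$, the function $\log u'$ is Lipschitz with constant $\alpha:=\gamma_1/c_-$.

**Lemma 4.** *There are a constant $L$ and a function $d$, with $\alpha|z-z'|\le d(z,z')\le L|z-z'|$, such that every $P_t$ preserves the cone*
$$\mathcal K=\{f>0:\ f(z)\le e^{d(z,z')}f(z')\ \text{ for all }z,z'\}.$$

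**Proof.** For a chain, take $d(z,z')=\alpha(z_+-z_-)$ when $z\ne z'$, and $d(z,z)=0$. A Markov operator does not increase $\max f/\min f$.

For a diffusion, set $Q_+=Me^{-z}/\sigma$ and $Q_-=-Me^{z}/\sigma$, with $M$ so large that $|Q_\pm|\ge\alpha$. Define
$$d(z,z')=\int_{z'}^zQ_+\quad(z\ge z'),\qquad d(z,z')=\int_z^{z'}|Q_-|\quad(z\le z').$$
Then $\mathcal K$ consists of the positive Lipschitz functions with $Q_-\le(\log f)'\le Q_+$ a.e.

First let $f\in\mathcal K$ be smooth and constant near the endpoints. Then $P_tf$ is a smooth positive solution of the Neumann problem. The function $q=\partial_z\log P_tf$ vanishes at $z_\pm$ and solves
$$\partial_tq=\mathcal N(q):=\partial_z\Big(\tfrac12\sigma^2(\partial_zq+q^2)+\mu q\Big).$$
For large $M$,
$$\mathcal N(Q_+)=-M^2e^{-2z}+O(M)<0,\qquad \mathcal N(Q_-)=M^2e^{2z}+O(M)>0.$$
The parabolic comparison principle gives $Q_-\le q\le Q_+$.

For general $f\in\mathcal K$, approximate $(\log f)'$ in $L^1$ by smooth compactly supported functions lying between $Q_-$ and $Q_+$. The corresponding functions converge uniformly to $f$, and the inequalities pass to the limit. ∎

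**Lemma 5.** *For all $n$ and $x$, we have $\lambda_n(x,\cdot)\in\mathcal K$.*

**Proof.** The function $\lambda_N$ is constant. Assume the claim for $n+1$, and suppose that $\lambda_n(x,z)>e^{d(z,z')}\lambda_n(x,z')$.

The Lipschitz bound on $\log u'$ gives $c_n(x,z')-c_n(x,z)>|z-z'|$. By (2),
$$\xi:=x'_n(x,z)>\xi':=x'_n(x,z')\ge0 .$$
So (4) is an equality at $(x,z)$. Monotonicity of $\lambda_{n+1}$ in wealth, Lemma 4, and (4) at $(x,z')$ now give
$$\lambda_n(x,z)\le\theta_nP_h[\lambda_{n+1}(\xi',\cdot)](z)\le e^{d(z,z')}\theta_nP_h[\lambda_{n+1}(\xi',\cdot)](z')\le e^{d(z,z')}\lambda_n(x,z').$$
This is a contradiction. ∎

**Lemma 6.** *There are constants $H\ge1$ and $K_1$ such that, for $n<N$:*

- *(a) $c_n(x,z)\le Hc_n(x,z')$ for all $x,z,z'$.*
- *(b) If $r_n=\bar r_n$, then $P_h[c_{n+1}(x',\cdot)](z)\ge e^{hg_n/\gamma_1}c_n(x,z)$.*
- *(c) If $r_n=-R$ and $x'>0$, then $P_h[c_{n+1}(x',\cdot)](z)\le e^{h(K_1-R/(2\gamma_1))}c_n(x,z)$.*

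**Proof.** Part (a) follows from Lemma 5 and (5). For (b), note that $\theta_n\ge(1-hg_n)^{-1}\ge e^{hg_n}$, and use (5) and (6).

For (c), let $f=\lambda_{n+1}(x',\cdot)$ and $\bar f=P_hf(z)$. By Lemma 5, the ratio $f/\bar f$ is bounded above and below by positive constants and is uniformly Lipschitz.

Under (Z) we have $E_z|Z_h-z|^2\le Kh$. For the diffusion this follows from Itô's formula, since the reflection terms are nonpositive. Hence $f(Z_h)$ has variance at most $Kh\bar f^{\,2}$. Taylor's formula at $\bar f$ and (5) give
$$P_h[I\circ f](z)\le(1+K_1h)\,I(\bar f).$$
Since $x'>0$, we have $\bar f=\lambda_n/\theta_n$. Also $\theta_n\le(1+hR)^{-1}\le e^{-hR/2}$. By (5), $I(\bar f)\le e^{-hR/(2\gamma_1)}c_n$. ∎

### 3.2 Clearing all markets

Choose $R$ so that
$$(B+b)R\ge Hz_+,\qquad c_-\Big(\frac R{2\gamma_1}-K_1\Big)>\operatorname{Lip}(Y).\tag{8}$$
Along the optimal plan, define aggregate consumption and excess demand by
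$$C_n=Ec_n(x_n,Z_n)\quad(n\le N),\qquad D_n=C_n-Y_n-Br_n\quad(n<N).$$
By construction, $C_N=Y_N$.

For fixed $h$ and $N$, consumption is bounded by a multiple of $1+x_0$. So $D_n$ is continuous in the rates, by dominated convergence. Apply Brouwer's theorem to the map sending $r$ to the projection of $r+D(r)$ onto $\prod_{n<N}[-R,\bar r_n]$. At a fixed point,
$$D_n>0\ \Rightarrow\ r_n=\bar r_n,\qquad D_n<0\ \Rightarrow\ r_n=-R.\tag{9}$$

**Excess demand persists.** Suppose $C_n>Y_n+B\bar r_n$ for some $n<N$. Then $D_n>0$, so $r_n=\bar r_n$. Lemma 6(b) and (Y) give
$$C_{n+1}\ge e^{hg_n/\gamma_1}C_n>e^{hg_n/\gamma_1}(Y_n+Bg_n)+B\rho\ge Y_{n+1}+B\bar r_{n+1}.$$
By induction $C_N>Y_N$, which is false.

**Excess supply persists.** Suppose $C_n<Y_n-BR$ for some $n<N$. Then $D_n<0$, so $r_n=-R$.

We claim that the borrowing constraint binds in no state at date $n$. If $x_n'(x,z)=0$ for some $(x,z)$, then $x_n'(0,z)=0$ by monotonicity, so $c_n(0,z)=z+bR$. By Lemma 6(a) and monotonicity, $c_n\ge bR/H$ in every state. Then (8) gives $C_n+BR\ge z_+\ge Y_n$, contrary to our supposition.

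Lemma 6(c) therefore applies to every household. Since $C_n\ge c_-$, the second inequality in (8) gives, for small $h$,
$$C_{n+1}\le C_n-h\operatorname{Lip}(Y)<Y_{n+1}-BR .$$
By induction $C_N<Y_N$, which is false.

Thus $Y_n-BR\le C_n\le Y_n+B\bar r_n$ for every $n<N$. Together with (9), this forces $D_n=0$. Taking expectations in (2),
$$(1-hr_n)Ex_{n+1}=Ex_n-hr_n(B+b).$$
Hence $Ex_n=B+b$ for all $n$. Proposition 3 now proves Theorem 1. ∎

## 4. Proof of Theorem 2

The mechanism is as follows. Employed households hold a small buffer against a rare and almost permanent loss of income. After such a loss they consume a fraction $1/w$ of their wealth, where $w$ depends on future rates. When $\gamma>1$, lower future rates raise $w$. This strengthens precautionary saving and lowers the current rate. We show that every initial value of $w$ in an interval is self-fulfilling.

### 4.1 The economy

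Define
$$k(r)=\frac{\rho+(\gamma-1)r}{\gamma},\qquad r_*=-\frac{\rho}{2(\gamma-1)},\qquad w_*=\frac1{k(r_*)}=\frac{2\gamma}\rho,$$
$$\kappa=(\rho-r_*)w_*^{-\gamma},\qquad G(w)=\rho-\kappa w^\gamma .$$
The function $w\mapsto k(G(w))w-1$ vanishes at $w_*$. Its derivative there is
$$\frac\rho{2\gamma}-(\gamma-1)\rho-\frac\rho2<0.$$
We can therefore fix an interval $W=[w_-,w_+]\subset(0,\infty)$ with $w_*$ in its interior, and constants $\delta,\nu,k_0>0$, with the following property. Whenever $w\in W$ and $|r-G(w)|\le\delta$,
$$r\le-\nu,\qquad k(r)\ge k_0,\qquad k(r)w-1\ \begin{cases}>0&\text{if }w=w_-,\\<0&\text{if }w=w_+.\end{cases}\tag{10}$$

For small $\varepsilon>0$ put
$$\ell=\varepsilon^{(3\gamma-1)/(2\gamma)},\quad\eta=\kappa\varepsilon^\gamma,\quad\pi=\varepsilon^{\gamma+2},\quad\Lambda=\varepsilon^{-\gamma-1},\quad\Gamma=\eta\ell^{-\gamma}=\kappa\varepsilon^{-(\gamma-1)/2}.$$

Income takes the values $1$ ("high") and $\ell$ ("low"). It jumps down at rate $\eta$ and up at rate $\pi\eta$. It starts from its stationary law, so $P(Z_t=1)=\pi/(1+\pi)$.

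Initially $x_0=\varepsilon$ for high households and $x_0=0$ for low ones. Take any $b\in[0,Ex_0]$ and set $B=Ex_0-b$. The two endpoints give the two cases of the theorem. As $\varepsilon\to0$,
$$\ell=o(\varepsilon),\quad b\Lambda=o(\ell),\quad\pi\Gamma=o(1),\quad\Gamma=o(\varepsilon\Lambda),\quad\eta\log(1/\varepsilon)=o(\varepsilon).\tag{11}$$
In particular $\rho b<\ell$, so (Y) holds with $g=0$.

Write $\mathbb M=E/P(Z_0=1)$, and let "mass" refer to this normalization. High households have mass $1$. In one step of length $h$, a mass of at most $\eta h$ moves in each direction. The probability of moving down is $\eta h+O(h^2)$.

**Conventions.** The constants $K$ depend only on $\rho,\gamma,W,\delta,\nu,k_0$. We always take $h\le h_0(\varepsilon)$, with $h_0(\varepsilon)$ sufficiently small. The notation $o(\cdot)$ refers to $\varepsilon\to0$, uniformly in such $h$, in $n$ and $N$, and in the admissible paths defined next. In particular, $o(h)$ means $h\cdot o(1)$.

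### 4.2 Admissible rates and terminal payoffs

Fix $w_0\in W$. Define recursively
$$w_{n+1}=\frac{w_n-h}{q_n},\qquad q_n=\beta^{1/\gamma}(1-hr_n)^{1-1/\gamma},\qquad G_n=G(w_n).\tag{12}$$
Call a rate path *admissible* if, for every $n<N$,
$$r_n\in A_n:=[G_n-\delta,\,G_n+\delta]\cap[r_{n-1}-\Lambda h,\,r_{n-1}+\Lambda h].$$
For $n=0$ the second interval is omitted.

We have $w_{n+1}=w_n+h(k(r_n)w_n-1)+O(h^2)$. By (10), $w_n$ stays in $W$. Also $|G_{n+1}-G_n|\le Kh$, so each $A_n$ is nonempty. The arithmetic–geometric mean inequality gives $q_n\le1-hk(r_n)\le e^{-hk_0}$.

Set $r_N=r_{N-1}$, which defines $y_N$. Since $r_n\le-\nu$ and $y_n\le2$, wealth stays in $[0,\bar x]$, where $\bar x=2/\nu$. All estimates below are for $x$ in this interval. Note also that $y_n(\ell)\in[\ell,2\ell]$ and $y_n(1)\in[1,1+\varepsilon]$.

Choose the terminal data
$$
\begin{aligned}
c_N(x,1)&=y_N(1)+\varepsilon G_N, & V_N(x,1)&=u'(c_N(x,1))\,(x-\bar x),\\
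c_N(x,\ell)&=y_N(\ell)+x/w_N, & V_N(x,\ell)&=w_N\,u(c_N(x,\ell)).
\end{aligned}
$$
All running and terminal payoffs are then nonpositive.

### 4.3 Estimates for every admissible path

**Step 1: bounds on consumption.** We claim that
$$\ell\le c_n(x,z)\le1+K(\varepsilon+\sqrt x).\tag{13}$$
The lower bound follows by backward induction from (4), since $\theta_n\le1$.

For the upper bound, keep only the no-jump term in (4). This gives
$$c_{n+1}(x',z)\ge e^{-Kh}c_n(x,z).\tag{14}$$
Put $\tau=\varepsilon+\sqrt x$, and follow the no-jump path for $j=\lceil\tau/h\rceil$ steps.

If the path reaches date $N$, its wealth there is at most $K\tau$. Its terminal consumption is then at most $1+K\tau$, and (14) gives the claim. Otherwise (2) and (14) give
$$jh\,e^{-K\tau}c_n(x,z)\le x+jh(1+\varepsilon),$$
which also gives the claim.

**Step 2: low households run down their wealth and stay at the limit.** Suppose $x'=x'_n(x,\ell)>0$. Equality in (4), together with (13), gives
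$$\lambda_n(x,\ell)\le(1-h\rho)(1+K\pi\Gamma h)\,\lambda_{n+1}(x',\ell).$$
By (11),
$$c_{n+1}(x',\ell)\le e^{-h\rho/(2\gamma)}c_n(x,\ell).\tag{15}$$

We show by backward induction that $c_n(0,\ell)=y_n(\ell)$. This holds at $N$. If it holds at $n+1$ and fails at $n$, then $x_n'(0,\ell)>0$. By (15) and monotonicity,
$$y_{n+1}(\ell)\le e^{-h\rho/(2\gamma)}y_n(\ell).$$
This is impossible, because $|y_{n+1}-y_n|\le b\Lambda h=o(\ell h)$.

Zero wealth is therefore absorbing during a low spell. By (13) and (15), it is reached within time $K\log(1/\varepsilon)$. A low household with positive wealth must have jumped down within that time. Hence
$$\text{the set }\{Z_n=\ell,\ x_n>0\}\text{ has mass at most }K\eta\log(1/\varepsilon)=o(\varepsilon).\tag{16}$$

**Step 3: the wealth of high households is concentrated.** Let $\xi_n$ be the wealth of a household that has always been high. Put
$$X_n=\mathbb M[x_n],\qquad \Delta_n=\mathbb M\big[|x_n-\xi_n|;\,Z_n=1\big].$$
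Both policies are nondecreasing in $x$. By (2), the map $x\mapsto x'_n(x,1)$ is therefore Lipschitz with constant $(1+h\nu)^{-1}$. So
$$\Delta_{n+1}\le\frac{\Delta_n}{1+h\nu}+\eta h\bar x,\qquad\Delta_0=0.$$
It follows that $\Delta_n\le K\eta$. With (16), this gives $X_n=\xi_n+o(\varepsilon)$.

Call a high household *exceptional* at date $n$ if $|x_n-\xi_n|>\varepsilon^{1+(\gamma-1)/4}$. By Markov's inequality, exceptional households have mass at most $K\varepsilon^{3(\gamma-1)/4}=o(1/\Gamma)$. Every other high household satisfies
$$x_{n+1}=X_{n+1}+o(\varepsilon).\tag{17}$$

**Step 4: marginal utility in the low state.** We claim that
$$\lambda_n(x,\ell)\le Kx^{-\gamma},\qquad\text{and}\qquad\eta\lambda_n(x,\ell)=\rho-G_n+o(1)\ \text{ if }x=\varepsilon(1+o(1)).\tag{18}$$

Consider the plan that consumes $y_j(Z_j)+x_j/w_j$ at each date $j\ge n$, starting from wealth $x$. Its wealth path is deterministic. By (12),
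$$h\sum_{j=n}^{N-1}\beta^{j-n}u(x_j/w_j)+\beta^{N-n}w_Nu(x_N/w_N)=w_n^\gamma u(x).$$
Since $V_N(\cdot,1)\ge-K$, we obtain
$$w_n^\gamma u(x)-K\le V_n(x,\ell)\le0.\tag{19}$$
Concavity gives $\frac x2\lambda_n(x,\ell)\le-V_n(x/2,\ell)$. This proves the first claim.

For a matching upper bound, fix a large $T$ and put $M=\min\{N,n+\lceil T/h\rceil\}$. Since payoffs are nonpositive, we may discard any of them. Keep only those on the event that the household stays low through date $M$. On that event, keep the running payoffs before $M$, and the terminal payoff if $M=N$. The event has probability at least $1-\pi\eta(T+1)$.

On this event, the date-$n$ present value of the retained consumption is at most $x+K_T\ell$. When $M=N$, we count $w_Nc_N=x_N+w_Ny_N(\ell)$ as terminal expenditure. Maximizing the retained payoff under this single budget constraint gives $\tilde w^\gamma u(x+K_T\ell)$. By (12), $\tilde w=w_n$ if $M=N$, and otherwise
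$$\tilde w=w_n-q_n\cdots q_{M-1}w_M\ge w_n-w_+e^{-k_0T}.$$
Therefore
$$V_n(x,\ell)\le\big(1-\pi\eta(T+1)\big)\big(w_n-w_+e^{-k_0T}\big)^\gamma u(x+K_T\ell).$$

Let $\varepsilon\to0$ and then $T\to\infty$. Together with (19), this gives
$$\varepsilon^{\gamma-1}V_n(\varepsilon s,\ell)=w_n^\gamma u(s)+o(1)\qquad\text{uniformly for }s\in[\tfrac12,2].$$
The derivative of a concave function lies between its one-sided difference quotients. Hence $\varepsilon^\gamma\lambda_n(\varepsilon s,\ell)=w_n^\gamma s^{-\gamma}+o(1)$ uniformly for $s\in[\frac34,\frac32]$. Multiplying by $\kappa$ proves the second claim.

**Step 5: the aggregate Euler equation.** Put
$$S_n=\mathbb M[c_n-y_n(Z_n)],\qquad D_n=S_n-\varepsilon r_n,\qquad\bar c_n=\mathbb M[c_n;\,Z_n=1].$$
By (2),
$$(1-hr_n)(X_{n+1}-\varepsilon)=X_n-\varepsilon-hD_n,\qquad X_0=\varepsilon.\tag{20}$$
By Step 2 and the terminal data,
$$\bar c_n=1+S_n+o(1),\qquad S_N=\varepsilon G_N+o(\varepsilon).\tag{21}$$

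Let $c^+=c_{n+1}(x_{n+1},Z_n)$ be next-period consumption in the absence of a jump. By (14), $c^+-c_n\ge-Kh$. If $x_{n+1}=0$, then $c^+\le y_{n+1}(Z_n)$ and $c_n\ge y_n(Z_n)$. Together with (15), this shows that $|c^+-c_n|\le Kh$ for every low household and every household with $x_{n+1}=0$.

The following contributions to $S_{n+1}-S_n$ are negligible.

- Jumps involve mass at most $2\eta h$, so they contribute $o(h)$.
- Low households with $x_n=0$ contribute exactly zero when they do not jump.
- For all other households, the change in $y_n$ contributes $O(b\Lambda h)=o(h)$.
- The change in consumption of low households with $x_n>0$ contributes $o(h)$, by (16).

Thus
$$S_{n+1}-S_n=\mathbb M[c^+-c_n;\,Z_n=1]+o(h).\tag{22}$$

For a high household, solve (4) for $c^+$ and expand in $h$. By (13), the second-order remainder is bounded by $K_\varepsilon h^2$, which is $o(h)$ by the choice of $h_0(\varepsilon)$. We obtain
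$$c^+-c_n\ge\frac h\gamma\Phi_n+o(h),\qquad\Phi_n=c_n\Big(r_n-\rho+c_n^\gamma\,\eta\lambda_{n+1}(x_{n+1},\ell)\Big),\tag{23}$$
with equality if $x_{n+1}>0$.

By (13), $|\Phi_n|\le K\Gamma$. So $|c^+-c_n|\le K\Gamma h$ for every high household, and
$$|S_{n+1}-S_n|\le K\Gamma h<\varepsilon\Lambda h.\tag{24}$$

### 4.4 Clearing all markets

Parametrize admissible paths continuously by $s\in[0,1]^N$, setting recursively
$$r_n=(1-s_n)\min A_n+s_n\max A_n.$$
Apply Brouwer's theorem to the projection of $s+D$ onto the cube. This gives an admissible path with
$$D_n>0\Rightarrow r_n=\max A_n,\qquad D_n<0\Rightarrow r_n=\min A_n .$$
We show that $D_n=0$ for all $n<N$. Suppose not, and let $n_0$ be the first index with $D_{n_0}\neq0$.

**Case $D_{n_0}>0$.** If $n_0\ge1$, then (24) gives
$$\varepsilon(r_{n_0}-r_{n_0-1})<S_{n_0}-S_{n_0-1}<\varepsilon\Lambda h.$$
So in all cases $r_{n_0}=G_{n_0}+\delta$. We prove by induction that, for $n_0\le n\le N$,
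$$S_n>\varepsilon(G_n+\delta),\qquad X_n\le\varepsilon,\qquad\text{and }r_n=G_n+\delta\text{ if }n<N.\tag{25}$$

Assume (25) for some $n<N$. Then $X_{n+1}\le\varepsilon$ by (20). By (17), (18) and monotonicity, every non-exceptional high household has
$$\eta\lambda_{n+1}(x_{n+1},\ell)\ge\rho-G_n-o(1).$$
Also $\bar c_n\ge1-o(1)$ by (21). Consumption is bounded and high households have mass one, so Jensen's inequality gives
$$\mathbb M[\Phi_n;Z_n=1]\ge\bar c_n\big(\delta+(\rho-G_n)(\bar c_n^{\,\gamma}-1)\big)-o(1)\ge\delta-o(1).$$
By (22) and (23),
$$S_{n+1}-S_n\ge\frac{h\delta}{2\gamma}>\varepsilon|G_{n+1}-G_n|.$$
Hence $S_{n+1}>\varepsilon(G_{n+1}+\delta)$. If $n+1<N$, then $D_{n+1}>0$, so $r_{n+1}=\max A_{n+1}=G_{n+1}+\delta$.

This proves (25). At $n=N$ it contradicts (21).

**Case $D_{n_0}<0$.** In the same way, (24) gives $r_{n_0}=G_{n_0}-\delta$. We prove by induction that
$$S_n<\varepsilon(G_n-\delta),\qquad X_n\ge\varepsilon,\qquad\text{and }r_n=G_n-\delta\text{ if }n<N.\tag{26}$$

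Assume (26) for some $n<N$. Then $X_{n+1}\ge\varepsilon$. As before, it remains only to propagate the first inequality.

If $S_n\le-\frac12$, it follows from (24), since $h$ is small. Otherwise $\bar c_n\ge\frac12-o(1)$. By (17), every non-exceptional high household has $x_{n+1}\ge\varepsilon(1-o(1))>0$, so (23) is an equality for it. Such a household also satisfies
$$c_n^\gamma\,\eta\lambda_{n+1}(x_{n+1},\ell)\le\rho-G_n+o(1).$$
To see this, distinguish two cases.

- If $x_n\le\sqrt\varepsilon$, then $c_n\le1+o(1)$ by (13). Apply the second part of (18) and monotonicity.
- If $x_n>\sqrt\varepsilon$, then $x_{n+1}\ge\sqrt\varepsilon/2$ for small $h$. The first part of (18) makes the left side $o(1)$.

Thus $\Phi_n\le-\delta c_n+o(1)$ for these households. The exceptional households contribute at most $o(1/\Gamma)\cdot K\Gamma h=o(h)$ to (22). Therefore
$$S_{n+1}-S_n\le-\frac{h\delta}{4\gamma}<-\varepsilon|G_{n+1}-G_n|.$$
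This proves (26), which again contradicts (21) at $n=N$.

So all $D_n$ vanish. By (20), $X_n=\varepsilon$ for all $n$, which means $Ex_n=B+b$.

### 4.5 Conclusion

Fix $\varepsilon$ small enough for the above. This choice does not depend on $w_0\in W$, so the economy and its initial distribution are now fixed.

For each $w_0\in W$, let $h\to0$ and $Nh\to\infty$. Proposition 3 applies with $g=0$ and $c_-=\ell$, and yields an equilibrium rate $r$. By (12),
$$w_0=h\sum_{n<N}q_0\cdots q_{n-1}+q_0\cdots q_{N-1}w_N .$$
Here $q_n=1-hk(r_n)+O(h^2)$, $q_n\le e^{-hk_0}$, and $k$ is affine. Weak-$*$ convergence and dominated convergence give
$$w_0=\int_0^\infty\exp\Big(-\int_0^tk(r(s))\,ds\Big)dt .$$
Different values of $w_0\in W$ therefore give different equilibrium rates. ∎

## 5. Relation to the PDE system

Let $(r,c)$ be an equilibrium constructed above. Let $v(t,a,z)$ be the household's value function for the rate $r$; it is concave in $a$. The first equation of (1) is understood in the dynamic programming sense, and no classical regularity is claimed. We check that $v$ generates the equilibrium flow of distributions.

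**Proposition 7.** *For almost every $(t,\omega)$, one of the following holds:*

- *$a_t>-b$, the function $v(t,\cdot,Z_t)$ is differentiable at $a_t$, and $c_t=I(\partial_av(t,a_t,Z_t))$;*
- *$a_t=-b$, $c_t=Z_t-br(t)$, and $\partial_a^+v(t,-b,Z_t)\ge u'(Z_t-br(t))$.*

*The law $m_t$ of $(a_t,Z_t)$ solves the forward equation in (1) weakly, with $s=z+ra-I(\partial_av)$ for $a>-b$ and $s=0$ on the mass at $a=-b$.*

**Proof.** By the dynamic programming principle, the conditional payoff of $c$ from time $t$ on is $v(t,a_t,Z_t)$. Change wealth at time $t$ by $\epsilon$, and change consumption at each $t'\in[t,t+\tau]$ by $\epsilon p(t)/(\tau p(t'))$. This is feasible for $\epsilon>0$. Hence
$$\partial_a^+v(t,a_t,Z_t)\ge M_\tau:=E\Big[\frac1\tau\int_t^{t+\tau}e^{-\rho(t'-t)}\frac{p(t)}{p(t')}u'(c_{t'})\,dt'\,\Big|\,\mathcal F_t\Big].$$

Recall that $c_-\le c\le K_T(1+x_0)$ on $[0,T]$. If $a_t>-b$, the change is therefore also feasible for small $\epsilon<0$, once $\tau$ is below a positive $\mathcal F_t$-measurable threshold. In that case $\partial_a^-v\le M_\tau$.

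By Lebesgue's differentiation theorem, $M_\tau\to u'(c_t)$ in $L^1(\Omega)$ for almost every $t$. Concavity gives $\partial_a^+v\le\partial_a^-v$, and the first alternative follows. On $\{t:a_t=-b\}$ we have $\dot a_t=0$ almost everywhere, which gives the second.

Finally, apply Dynkin's formula to $\varphi(t,a_t,Z_t)$, for smooth compactly supported $\varphi$. In the diffusion case, take $\varphi$ to satisfy the Neumann condition in $z$. This gives the weak forward equation. ∎
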